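# The exact decay threshold for left inverses of infinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessera proved that a matrix in a polynomially weighted Schur algebra over a doubling space, if bounded below on one $\ell^p$, has a left inverse in the same algebra. He asked whether the hypotheses on the space and the weight can be relaxed, and in particular whether logarithmic decay suffices on $\mathbb Z$. We give an explicit series, involving the weight and the volume growth, whose divergence implies his conclusion on any metric space. Divergence is also necessary on every infinite finitely generated group. On $\mathbb Z^d$ the condition is $\int^\infty \frac{\log\omega(t)}{t\log^2t}\,dt=\infty$. Thus the weight $t^{1/\log\log t}$ suffices, while no power of $\log t$ does.

## 1. Introduction

Let $(M,d)$ be a countable pseudometric space with closed balls $B(x,r)$, and assume that $V(r)=\sup_x|B(x,r)|$ is finite for all $r$. Let $X,Y\subset M$ be nonempty.

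Call $\rho:[0,\infty)\to[0,\infty)$ *admissible* if it is concave, $\rho(0)=0$ and $\rho(t)=o(t)$ at infinity. Such a function is nondecreasing and subadditive. The weights $\omega=e^\rho$ are the radial weights used by Gröchenig and Leinert [GL]. For a complex matrix $A=(a_{yx})_{y\in Y,x\in X}$, put
$$
\|A\|_\rho=\max\Big\{\sup_y\sum_x|a_{yx}|e^{\rho(d(y,x))},\ \sup_x\sum_y|a_{yx}|e^{\rho(d(y,x))}\Big\},
\qquad
\lambda_p(A)=\inf_{0\ne f\in\ell^p(X)}\frac{\|Af\|_p}{\|f\|_p}.
$$
Exponents $p,q$ always lie in $[1,\infty]$. We say that $A$ is *bounded below on $\ell^p$* if $\lambda_p(A)>0$. The choice $\rho=0$ gives the Schur norm $\|A\|_S$, which dominates every $\|A\|_{p\to p}$. The matrices on $X\times X$ with $\|A\|_\rho<\infty$ form a unital Banach $*$-algebra $\mathcal A_\rho(X)$. A matrix is *banded* if $d(y,x)$ is bounded on its support.

### Previous results

Tessera [T, Corollary 1.7] assumes that $X$ is doubling and that $\omega(t)\ge t^a$ for some $a>0$. He proves that if $A\in\mathcal A_\rho(X)$ is bounded below on one $\ell^p$, then it is bounded below on all of them and $(A^*A)^{-1}A^*\in\mathcal A_\rho(X)$. He has similar results for thin-sparse matrices and for matrices approximated at a polynomial rate by banded ones [T, Theorems 1.1 and 1.6]. In [T, §1.4] he gives counterexamples for the trivial weight and for spaces containing a Lipschitz copy of the 3-regular tree. He leaves logarithmic decay on $\mathbb Z$ open.

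The other relevant results are of three kinds.

* **Schur algebras.** Inverse-closedness in $B(\ell^2)$, for spaces of polynomial growth and weights of at least polynomial growth, is due to Barnes [Ba], Gröchenig–Leinert [GL] and Sun [Su]. The recent extensions [KB, DS] retain the assumption $\omega(t)\ge c(1+t)^a$.
* **Entries dominated by a summable envelope.** For this smaller class, after the work [ABK], Shin and Sun [SS1] proved without any weight that boundedness below is independent of $p$ on $\mathbb Z^d$. With polynomially decaying envelopes there are versions for graphs of polynomial growth [SS2, FSS] and for homogeneous groups [GRRV].
* **Faster volume growth.** For groups with growth at most $e^{r^\beta}$, Samei and Shepelska [SaS] prove norm-controlled inversion of convolution operators with weights $e^{Ct^\alpha}$, where $\beta<\alpha<1$. Related spectral invariance theorems appear in [JW, CW]. For Laplacians, see [BHK].

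To my knowledge, the polynomial lower bound on the weight has not previously been weakened for the Schur class, and the logarithmic question has remained open.

### New results

For admissible $\rho$ and integers $n\ge1$, let
$$\mu_n=2\rho(n)-\rho(n-1)-\rho(n+1)\ge0 .$$
A *gauge* is an unbounded function $H:[1,\infty)\to[1,\infty)$ such that both $H(r)$ and $r/H(r)$ are nondecreasing. Set
$$J(\rho,H)=\sum_{n\ge1}\frac{n\mu_n}{H(n)} .$$

**Theorem 1 (sufficiency).** Suppose that $\log V(r)\le H(r)$ for $r\geq1$, where $H$ is a gauge. Let $\rho$ be admissible with $J(\rho,H)=\infty$. For each $\lambda\in(0,1]$ there are constants $\Phi(\lambda)>0$ and $\Psi(\lambda)<\infty$, depending only on $\lambda,\rho,H$, with the following property. If $\|A\|_\rho\le1$ and $\lambda_p(A)\ge\lambda$ for some $p$, then
$$\lambda_q(A)\ge\Phi(\lambda)\quad\text{for all }q,\qquad \|(A^*A)^{-1}A^*\|_\rho\le\Psi(\lambda).$$

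Call an infinite connected graph of bounded degree *weakly homogeneous* if there is $c>0$ with $\log|B(x,r)|\ge c\log V(r)$ for all $x$ and all $r\ge1$. This includes the Cayley graphs of all infinite finitely generated groups. It also includes every infinite connected graph with polynomially bounded $V$, because $|B(x,r)|\ge\lfloor r\rfloor+1$.

**Theorem 2 (characterization).** Let $X$ be a weakly homogeneous graph and let $\rho$ be admissible. The following are equivalent.

1. $\displaystyle\sum_{n\ge1}\frac{n\,\big(2\rho(n)-\rho(n-1)-\rho(n+1)\big)}{\log V(n)}=\infty$.
2. Every $A\in\mathcal A_\rho(X)$ that is bounded below on some $\ell^p$ has a left inverse in $\mathcal A_\rho(X)$.
3. Every $A\in\mathcal A_\rho(X)$ that is bounded below on some $\ell^p$ is bounded below on all of them.
4. $\mathcal A_\rho(X)$ is inverse-closed in $B(\ell^2(X))$.
5. $\mathcal A_\rho(X)$ is symmetric, that is, its self-adjoint elements have real spectrum.

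If the series converges, then for every pair $p\ne q$ there is a real matrix in $\mathcal A_\rho(X)$ that is invertible on $\ell^q$ and not bounded below on $\ell^p$.

In the standard growth regimes, condition 1 takes the following form, as verified in Section 2. The examples specify $\rho(t)$ for large $t$.

| Growth | Condition 1 | Borderline example |
|---|---|---|
| polynomial | $\int^\infty\frac{\rho(t)}{t\log^2t}dt=\infty$ | $\rho(t)=\log t/(\log\log t)^a$ works iff $a\le1$ |
| $\log V(r)\asymp r^\beta$, $0<\beta<1$ | $\int^\infty\frac{\rho(t)}{t^{1+\beta}}dt=\infty$ | $\rho(t)=t^\beta/(\log t)^a$ works iff $a\le1$ |
| exponential | never holds | |

In particular, Tessera's question about logarithmic decay has a negative answer. For a polynomial weight $(1+t)^a$ with $a>0$, we have $\mu_n\asymp n^{-2}$, so the exact condition on the graph is $\sum_n 1/(n\log V(n))=\infty$.

Under polynomial growth, concavity can be dropped. This gives the sharp form of [T, Theorem 1.6]. Let $A^{\ge r}$ be the matrix obtained from $A$ by keeping only the entries with $d(y,x)\ge r$.

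**Theorem 3 (arbitrary rates).** Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Consider matrices satisfying
$$\sup_{r\ge0}e^{\phi(r)}\|A^{\ge r}\|_S<\infty. \tag{1}$$

(a) Suppose that $V$ is polynomially bounded and $\int_2^\infty\frac{\phi(t)}{t\log^2t}dt=\infty$. If $A$ satisfies (1) and is bounded below on some $\ell^p$, then $(A^*A)^{-1}A^*$ exists and has finite Schur norm.

(b) If the integral converges, then for every $p\neq q$ some matrix on $\mathbb Z$ satisfying (1) is invertible on $\ell^q$ and not bounded below on $\ell^p$.

Finally, we obtain the sharp form of [T, Theorem 1.1]. Let $X$ be a metric space and $Y$ any countable set. A matrix on $Y\times X$ is *thin-sparse* if its rows are supported in balls of bounded radius and its columns have boundedly many nonzero entries.

**Theorem 4 (thin-sparse matrices).** Suppose that $X$ satisfies $\log V(r)=o(r)$. If a thin-sparse matrix $A$ with bounded entries is bounded below on some $\ell^p$, then $(A^*A)^{-1}A^*$ exists and has finite Schur norm.

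Conversely, let $X$ be a connected graph of bounded degree on which $\log V(r)=o(r)$ fails. Then some banded matrix on $X$ with bounded entries is invertible on $\ell^p$ for all $p>1$ and not bounded below on $\ell^1$.

### Sources of the methods

Changing $p$ in small steps is the strategy of [ABK, T, SS1]. We replace the cut-off functions used there by exponential conjugation, as in Combes–Thomas [CT], and by an extrapolation argument modelled on Rubio de Francia's [RF]. The passage from the Schur norm to the weighted norm adapts the auxiliary weights of [GL].

The counterexamples start from the shift on the binary tree, as in Kalton's example in [T, §1.4]. We combine it with the pattern of weights in Kakutani's weighted shift (see [Ha]) and with the van Emde Boas layout of a tree (see [Pr]). Section 6 constructs a substitute for that layout in general graphs.

Apart from textbook facts, the proofs use only Pták's inequality [Pt], and only for item 5 of Theorem 2. It states that $\operatorname{spr}(a)^2\le\operatorname{spr}(a^*a)$ in a symmetric Banach $*$-algebra, where $\operatorname{spr}$ is the spectral radius.

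## 2. Weights and scales

The piecewise linear interpolant $\bar\rho$ of $\rho$ at the integers satisfies $\bar\rho\le\rho\le\bar\rho+\rho(1)$. It has the same numbers $\mu_n$ and defines an equivalent norm. We therefore assume $\rho=\bar\rho$. The slopes of $\rho$ tend to $0$, so its slope on $(j-1,j)$ is $\sum_{n\ge j}\mu_n$. Hence
$$\rho(t)=\sum_{n\ge1}\mu_n\min(t,n). \tag{2}$$
Conversely, (2) defines an admissible function for every summable sequence $\mu_n\ge0$.

We shall use the tails
$$\rho_L(t)=\sum_{n>L}\mu_n\min(t,n).$$
They are admissible and tend to $0$ pointwise as $L\to\infty$. The difference $\rho-\rho_L$ is nondecreasing and lies between $0$ and $\rho(L)$. Thus
$$\|A\|_{\rho_L}\le\|A\|_\rho\le e^{\rho(L)}\|A\|_{\rho_L}. \tag{3}$$

The first two rows of the table follow from (2), Tonelli's theorem and the estimates
$$\int_2^\infty\frac{\min(t,n)}{t\log^2t}\,dt\asymp\frac n{\log(en)},\qquad \int_1^\infty\frac{\min(t,n)}{t^{1+\beta}}\,dt\asymp n^{1-\beta}.$$
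The third row follows from $\sum_n\mu_n=\rho(1)<\infty$.

For a gauge $H$, write $G(r)=r/H(r)$, so that $J(\rho,H)=\sum_n\mu_nG(n)$. We have $H(r)\le H(sr)\le sH(r)$ for $s\ge1$. In particular, $H$ and $G$ are continuous.

Suppose that $G$ is unbounded. Given $Q\ge2$ and $R_0\ge1$, define the *scale sequence* $(R_k)$ as follows. Writing $H_k=H(R_k)$ and $G_k=G(R_k)$, let $R_{k+1}$ be the least number for which
$$H_{k+1}\ge QH_k\qquad\text{and}\qquad G_{k+1}\ge QG_k . \tag{4}$$
By continuity, **at least one inequality in (4) is an equality**. Also $R_{k+1}\ge Q^2R_k$. This is the usual discretization of a quasiconcave function from interpolation theory.

Put
$$g_R(t)=H(R)\min(t/R,1)=\min\big(t/G(R),H(R)\big).$$

**Lemma 5.** If $J(\rho,H)=\infty$, there are numbers $1\le r_1<r_2<\cdots$ and $\beta_k\ge0$ such that
$$\sum_k\beta_kg_{r_k}\le\rho,\qquad \sum_k\beta_k=\infty,\qquad\sum_ke^{-\rho(r_k)/2}<\infty .$$

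*Proof.* Since $\sum\mu_n<\infty$, the function $G$ is unbounded. Take the scale sequence with $Q=2$ and $R_0=1$. By (2), $\rho=\sum_n\mu_nG(n)g_n$.

Let $R_k\le n<R_{k+1}$. If $H_{k+1}=2H_k$, then $g_{R_{k+1}}\le2g_n$, and we assign $n$ to the index $k+1$. Otherwise $G_{k+1}=2G_k$, so $g_{R_k}\le2g_n$, and we assign $n$ to $k$. Let $\beta_k$ be half the sum of $\mu_nG(n)$ over the finitely many $n$ assigned to $k$. Then $\sum_k\beta_kg_{R_k}\le\rho$ and $\sum_k\beta_k=\infty$.

Evaluating at $R_k$ gives $\beta_k\le\rho(R_k)/H_k\le2^{-k}\rho(R_k)$. The indices with $\rho(R_k)<k$ therefore contribute a finite amount to $\sum\beta_k$. Discard them and relabel the others. ∎

## 3. Proof of Theorem 1

### 3.1. One change of exponent

For $\psi:M\to\mathbb R$, let $e^\psi We^{-\psi}$ denote the matrix with entries $e^{\psi(y)-\psi(x)}W_{yx}$.

**Lemma 6.** Let $R\ge1$, $\eta=|1/p-1/q|$ and $\tau=2\eta H(R)$. Let $W$ be a banded matrix with bounded entries. Suppose that $\lambda_p(e^\psi We^{-\psi})\ge\nu$ for every $(\tau/R)$-Lipschitz function $\psi:M\to\mathbb R$. Then $\lambda_q(W)\ge e^{-\tau}\nu$.

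*Proof.* We may assume $\eta>0$ and $\nu>0$. Put $s=1/\eta\in[1,\infty)$. For $z\in M$,
$$\sum_{x\in M}e^{-2H(R)d(x,z)/R}\le\sum_{j\ge0}V((j+1)R)\,e^{-2jH(R)}\le\sum_{j\ge0}e^{(1-j)H(R)}\le e^{2H(R)}, \tag{5}$$
where the last step uses $H(R)\ge1$.

Given $u\ge0$ on $M$ with $\|u\|_s=1$, define
$$w(x)=\sup_{z\in M}u(z)e^{-\tau d(x,z)/R}.$$
Then $w>0$, $w\ge u$, and $\log w$ is $(\tau/R)$-Lipschitz. Bounding the supremum in $w(x)^s$ by a sum and using (5) gives $\|w\|_s\le e^\tau$.

*Case $q>p$.* Here $1/p=1/q+1/s$. Let $f\in\ell^q(X)$. By Hölder's inequality $wf\in\ell^p(X)$. The hypothesis with $\psi=\log w$ gives
$$\nu\|uf\|_p\le\nu\|wf\|_p\le\|w\,Wf\|_p\le e^\tau\|Wf\|_q .$$
The supremum of $\|uf\|_p$ over all such $u$ is $\|f\|_q$.

*Case $q<p$.* Here $1/q=1/p+1/s$. Since $q<\infty$, it suffices to consider finitely supported $f\neq0$. The hypothesis with $\psi=0$ shows that $g=Wf\ne0$. Normalize so that $\|g\|_q=1$, and take $u=|g|^{q/s}$, extended by zero to $M$. On the support of $g$ we have $|g|/w\le|g|^{q/p}$. Hence $\|g/w\|_p\le1$, including when $p=\infty$. Hölder's inequality and the hypothesis with $\psi=-\log w$ give
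$$\nu\|f\|_q\le\nu\|w\|_s\|f/w\|_p\le e^\tau\|g/w\|_p\le e^\tau. \qquad ∎$$

### 3.2. The lower bound for all $q$

Take $r_k,\beta_k$ from Lemma 5, and put $\delta=\lambda/4\le1/4$. Choose indices $a\le b$ such that
$$\sum_{k\ge a}e^{-\rho(r_k)/2}\le\frac\lambda8,\qquad\sum_{k=a}^b\beta_k\ge\frac2\delta . \tag{6}$$
These indices depend only on $\lambda,\rho,H$. By the second inequality, there are exponents $p_a=p,\ p_{a+1},\dots,\ p_{b+1}=q$ with
$$\eta_k:=|1/p_k-1/p_{k+1}|\le\delta\beta_k/2 .$$
Put $\tau_k=2\eta_kH(r_k)$. For $a\le k\le b+1$, define
$$\sigma_k(t)=\sum_{j=k}^b\tau_j\min(t/r_j,1).$$
Lemma 5 gives $\sigma_k\le\delta\rho$.

Let $\mathcal F_k$ be the set of all matrices $\big(a_{yx}e^{c(y,x)}\big)$, where $c$ is an arbitrary real function on $Y\times X$ with $|c(y,x)|\le\sigma_k(d(y,x))$. Set
$$\Lambda_k=\inf_{W\in\mathcal F_k}\lambda_{p_k}(W).$$
Since $\sigma_{b+1}=0$, we have $\Lambda_{b+1}=\lambda_q(A)$.

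By convexity, $|e^c-1|\le e^{\delta t}-1\le\delta e^t$ whenever $|c|\le\delta t$. Hence $\|W-A\|_S\le\delta$ for all $W\in\mathcal F_a$, and
$$\Lambda_a\ge3\lambda/4. \tag{7}$$

We claim that, for $a\le k\le b$,
$$\Lambda_{k+1}\ge e^{-\tau_k}\Lambda_k-2\varepsilon_k,\qquad\text{where }\varepsilon_k=e^{-(1-\delta)\rho(r_k)}. \tag{8}$$
Let $W\in\mathcal F_{k+1}$. Write $W=W'+W''$, where $W'$ consists of the entries with $d(y,x)\le r_k$. Since $\sigma_{k+1}\le\delta\rho$ and $\|A\|_\rho\le1$, we have $\|W''\|_S\le\varepsilon_k$.

Let $\psi$ be $(\tau_k/r_k)$-Lipschitz. On the support of $W'$,
$$|\psi(y)-\psi(x)|\le\tau_k\min(d(y,x)/r_k,1).$$
Therefore $e^\psi W'e^{-\psi}+W''\in\mathcal F_k$, and so
$$\lambda_{p_k}(e^\psi W'e^{-\psi})\ge\Lambda_k-\varepsilon_k.$$
Lemma 6 gives $\lambda_{p_{k+1}}(W')\ge e^{-\tau_k}(\Lambda_k-\varepsilon_k)$. Adding $W''$ costs at most another $\varepsilon_k$. This proves (8).

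Let $S_k=\tau_a+\dots+\tau_k$, with $S_{a-1}=0$. Then $S_k\le\sigma_a(r_k)\le\delta\rho(r_k)$. Multiplying (8) by $e^{S_k}$ and using $\delta\le1/4$ gives
$$e^{S_k}\Lambda_{k+1}\ge e^{S_{k-1}}\Lambda_k-2e^{-\rho(r_k)/2}.$$
Summing over $k$ and using (6) and (7), we obtain $e^{S_b}\Lambda_{b+1}\ge\lambda/2$. Thus
$$\lambda_q(A)\ge\Phi(\lambda):=\tfrac\lambda2\,e^{-\delta\rho(r_b)}. \tag{9}$$

### 3.3. The left inverse

First let $E\in\mathcal A_\rho(X)$ be invertible on $\ell^2$, with $\|E\|_\rho\le1$ and $\lambda_2(E)\ge\nu>0$. For finitely supported $g$ we have $E^{-1}g\in\ell^2\subset\ell^\infty$. So (9) gives $\|E^{-1}g\|_\infty\le\|g\|_\infty/\Phi(\nu)$. This bounds the absolute row sums of $E^{-1}$. The same argument for $E^*$ bounds its column sums. Hence
$$\|E^{-1}\|_S\le1/\Phi(\nu). \tag{10}$$

Now put $\kappa=\Phi(\lambda)$, $T=I-A^*A$ and $\theta=1-\kappa^2/2$. Then $\|T\|_\rho\le2$. By (9), the spectrum of the self-adjoint operator $T$ on $\ell^2$ lies in $[0,1-\kappa^2]$. Applying (10) to scalar multiples of $zI-T$ shows that the spectrum of $T$ in the unweighted Schur algebra lies in the same interval. It also gives
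$$\|(zI-T)^{-1}\|_S\le K:=3/\Phi(\kappa^2/6)\qquad(|z|=\theta).$$
By Cauchy's formula, $\|T^n\|_S\le K\theta^{n+1}$. Choose $n\geq1$ with $K\theta^{n+1}\le1/8$.

Split $T^n$ into the entries at distance at most $R$ and the remaining entries. Since $\rho-\rho_L$ is nondecreasing,
$$\|T^n\|_{\rho_L}\le e^{\rho_L(R)}\big(\|T^n\|_S+e^{-\rho(R)}\|T^n\|_\rho\big).$$
The function $\rho$ is unbounded by Lemma 5. Choose $R$ with $2^ne^{-\rho(R)}\le1/8$, and then $L$ with $e^{\rho_L(R)}\le2$. This gives $\|T^n\|_{\rho_L}\le1/2$.

By the Neumann series and (3), $\|(I-T^n)^{-1}\|_\rho\le2e^{\rho(L)}$. Since
$$(A^*A)^{-1}=(I+T+\dots+T^{n-1})(I-T^n)^{-1},$$
we obtain $\|(A^*A)^{-1}A^*\|_\rho\le2^{n+1}e^{\rho(L)}$. The numbers $n$ and $L$ depend only on $\lambda,\rho,H$. This proves Theorem 1. ∎

## 4. Weighted shifts on trees

Let $\mathbb T_b(h)$ be the complete $b$-ary tree with $h$ levels. Its vertices are the words of length less than $h$ in an alphabet of $b$ letters. A *branch* is a path from the root to a leaf. A *copy* of this tree in $X$ is an injection of its vertex set into $X$. Adjacent vertices may have distant images, and the *length* of an edge is the distance between the images of its ends. Write $\operatorname{spr}_p$ for the spectral radius on $\ell^p$.

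**Lemma 7.** Suppose that $X$ contains pairwise disjoint copies of $\mathbb T_2(h_i)$, with $h_i\to\infty$. Give each edge $e$ a weight $t_e\in(0,1]$. Assume that the product of the weights along every branch of the $i$-th tree is at least $e^{-\gamma h_i}$. Define $T_{yx}=t_e$ if $e$ joins a parent $x$ to its child $y$, and $T_{yx}=0$ otherwise. Then
$$2^{1/p}e^{-\gamma}\le\operatorname{spr}_p(T)\le\|T\|_{p\to p}\le2^{1/p}.$$
If $p\ne q$ and $\gamma<|1/p-1/q|\log2$, there is $z>0$ such that one of $zI-T$ and $zI-T^*$ is invertible on $\ell^q$ and not bounded below on $\ell^p$.

*Proof.* Each row of $T$ has at most one nonzero entry, and each column has at most two. This gives the upper bound.

Apply $T^{h_i-1}$ to the unit vector at the $i$-th root. The result has $2^{h_i-1}$ entries that are at least $e^{-\gamma h_i}$. The spectral radius formula gives the lower bound.

Suppose $p<q$, and put $z=\operatorname{spr}_p(T)$. Then $z>2^{1/q}$, so $zI-T$ is invertible on $\ell^q$. For $|\zeta|=1$, conjugation by the diagonal isometry with entries $\zeta^{\operatorname{depth}(x)}$ turns $T$ into $\zeta T$; points outside the trees are given depth $0$. Thus the $\ell^p$-spectrum of $T$ is rotation invariant, and $z$ is a boundary point of it. Boundary points of the spectrum are approximate eigenvalues, so $\lambda_p(zI-T)=0$.

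If $p>q$, apply the same argument to $T^*$, using $\operatorname{spr}_p(T^*)=\operatorname{spr}_{p'}(T)$ for the conjugate exponent $p'$. ∎

## 5. Proof of Theorem 3

Put $N_k=2^{2^k}$ for $k\geq0$. The integral of $1/(t\log^2t)$ over $[N_k,N_{k+1}]$ is $2^{-k-1}/\log2$. By monotonicity of $\phi$, the integral in Theorem 3 therefore diverges if and only if $\sum_k2^{-k}\phi(N_k)=\infty$.

**Part (b).** We recursively place $\mathbb T_2(2^k)$ bijectively on an interval of $N_k-1$ integers. For $k=0$ the tree is a single point. Cutting $\mathbb T_2(2^{k+1})$ at its middle layer of edges leaves $N_k+1$ copies of $\mathbb T_2(2^k)$. Place them on consecutive intervals. Together they occupy $(N_k+1)(N_k-1)=N_{k+1}-1$ integers. Say that the cut edges have *rank* $k$.

An edge of rank $k$ has length less than $N_{k+1}$. For $0\le k<i$, each branch of $\mathbb T_2(2^i)$ has exactly $2^{i-k-1}$ edges of rank $k$.

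Place the trees $\mathbb T_2(2^i)$, $i\ge1$, on disjoint intervals of $\mathbb Z$. Choose $k_0$ such that
$$\gamma:=\sum_{k\ge k_0}2^{-k-1}\phi(N_{k+1})<|1/p-1/q|\log2 .$$
Give an edge of rank $k$ the weight $e^{-\phi(N_{k+1})}$ if $k\ge k_0$, and the weight $1$ otherwise. The product along a branch of $\mathbb T_2(2^i)$ is at least $e^{-\gamma2^i}$, so Lemma 7 applies.

An edge of length at least $r\ge N_{k_0}$ has weight at most $e^{-\phi(r)}$. Hence $\|T^{\ge r}\|_S\le2e^{-\phi(r)}$ for such $r$, and both $zI-T$ and $zI-T^*$ satisfy (1). This proves (b).

The same bound on the weights shows that these matrices have finite $e^\phi$-weighted Schur norm. Taking $\phi(t)=a\log\log(e+t)$ gives an explicit counterexample to the logarithmic question of [T], for every $a>0$.

**Part (a).** Take the gauge $H(r)=D\log(er)$, with $D\ge1$ large enough that $\log V\le H$. Put $u_k=\min(\phi(N_k),2^k)$ and $u_{-1}=0$. This sequence is nondecreasing, and $\sum_k2^{-k}u_k=\infty$. Define the admissible function
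$$\rho(t)=\frac12\sum_{k\ge0}(u_k-u_{k-1})\min(t/N_{k+1},1).$$
In the sum, the terms with $N_k\le t$ total at most $\phi(t)$. The others total at most $\sum_k2^k/N_k<2$. Thus $\rho\le\phi/2+1$. Since $H(N_{k+1})\le4D2^k$,
$$J(\rho,H)\ge\frac1{8D}\sum_k2^{-k}(u_k-u_{k-1})=\frac1{16D}\sum_k2^{-k}u_k=\infty .$$

Let $C$ be the supremum in (1). In any row or column of $A$, the entries with $j\le\phi(d(y,x))<j+1$ have absolute sum at most $Ce^{-j}$. To see this, apply (1) with $r$ equal to the least distance occurring among those entries. It follows that
$$\|A\|_\rho\le C\sum_{j\ge0}e^{1+(j+1)/2-j}<\infty.$$
Theorem 1 now applies to a scalar multiple of $A$. ∎

## 6. Proof of Theorem 2

Let $X$ be a weakly homogeneous graph. Then $V(1)\ge3$, and $V(m+n)\le V(m)V(n)$ for integers $m,n\geq0$. For $s\ge r\ge1$ it follows that
$$\log V(s)\le\big\lceil s/\lfloor r\rfloor\big\rceil\log V(r)\le3(s/r)\log V(r).$$
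Consequently
$$H(r)=\sup_{s\ge1}\ \min(1,r/s)\log V(s)$$
is a gauge with $\log V\le H\le3\log V$. Condition 1 is thus equivalent to $J(\rho,H)=\infty$.

Theorem 1 gives $1\Rightarrow2$. The implications $2\Rightarrow3$ and $2\Rightarrow4\Rightarrow5$ are immediate. It remains to construct counterexamples when $J(\rho,H)<\infty$.

By weak homogeneity, fix $0<\alpha\le1/H(1)$ such that
$$\log|B(x,r)|\ge\alpha H(r)\qquad(x\in X,\ r\ge1). \tag{11}$$

### 6.1. A combinatorial lemma

**Lemma 8.** Let $b\ge2$ and $m\ge1$ be integers. Let $F$ be a finite rooted tree with at least $(4b)^{2m}$ vertices, all of depth at most $m$. Then $F$ contains a copy of $\mathbb T_b(m)$ in which every branch has total length at most $8m$, measured in the path metric of $F$.

*Proof.* Put $K=4b$. A *bush* consists of a nonempty set of siblings, called its *top vertices*, together with all their descendants. The whole tree also counts as a bush, with the root as its only top vertex. Two top vertices of a bush are at distance at most $2$. We prove the following claim by induction on $n$.

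> Let $U$ be a bush whose top vertices have depth $l$. Let $j\ge1$ and $n=m-l+j$, and suppose $|U|\ge K^n$. Then there is an injection $\iota:\mathbb T_b(j)\to U$ such that, for every top vertex $u$ and every branch $v_1,\dots,v_j$,
> $$d_F(u,\iota v_1)+\sum_{i<j}d_F(\iota v_i,\iota v_{i+1})\le4n .$$

If $j=1$, map the single vertex to a top vertex. This includes the base case $n=1$. Now assume $j\ge2$.

Suppose that the subtree of some top vertex has more than $K^{n-1}$ vertices. The proper descendants of that vertex form a bush of size at least $K^{n-1}$, with top vertices of depth $l+1$. These are within distance $3$ of every top vertex of $U$. The induction hypothesis, with the same $j$, gives the bound $3+4(n-1)\le4n$.

Otherwise, the subtree of every top vertex has at most $K^{n-1}$ vertices. Map the root of $\mathbb T_b(j)$ to a top vertex $v$, and set aside the subtree of $v$. From the remaining subtrees, greedily form $b$ disjoint bushes, each of size between $K^{n-1}$ and $2K^{n-1}$. This is possible because $(2b+1)K^{n-1}\le K^n$. By induction, place one copy of $\mathbb T_b(j-1)$ in each of these bushes. The required sum is at most $2+2+4(n-1)=4n$.

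This proves the claim. Apply it with $U=F$, $l=0$ and $j=m$. ∎

### 6.2. Binary trees of small cost

The *cost* of a branch in a copy of a tree in $X$ is the sum of $\rho(\text{length of }e)$ over its edges $e$. Let $P(h,r,C)$ denote the following statement:

> Every ball of radius $r$ in $X$ contains a copy of $\mathbb T_2(h)$ in which every branch has cost at most $Ch$.

The statement $P(1,r,0)$ always holds.

**Lemma 9.** Let $r,R\ge1$, and let $h,m\ge1$ be integers with $6mh\le\alpha H(R)-2H(r)$. Then $P(h,r,C)$ implies
$$P\Big(mh,\ R+r,\ C+\frac{\rho(8R/m+42r)}h\Big).$$

*Proof.* Fix $x\in X$. Let $Z\subset B(x,R)$ be a maximal set that contains $x$ and has pairwise distances greater than $2r$. The balls of radius $2r$ centred in $Z$ cover $B(x,R)$. By (11),
$$|Z|\ge\frac{|B(x,R)|}{V(2r)}\ge e^{\alpha H(R)-2H(r)}\ge e^{6mh}\ge(4\cdot2^h)^{2m}.$$

Join two points of $Z$ when their distance is at most $\ell:=R/m+5r$. Every $z\in Z$ can be reached from $x$ in at most $m$ such steps. Indeed, a geodesic from $x$ to $z$ stays in $B(x,R)$. Divide it into $m$ pieces of length at most $R/m+1$, and move each intermediate division point by at most $2r$ to a point of $Z$.

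Thus $Z$ has a spanning tree rooted at $x$, of depth at most $m$, whose edges have length at most $\ell$ in $X$. Lemma 8 gives an injection $u\mapsto z_u$ from $\mathbb T_{2^h}(m)$ to $Z$ such that every branch has total length at most $8m\ell$ in $X$.

The balls $B(z_u,r)$ are disjoint and lie in $B(x,R+r)$. In each one, choose a copy $\iota_u$ of $\mathbb T_2(h)$ given by $P(h,r,C)$.

Every binary word of length less than $mh$ factors uniquely as $uv$, where $|u|$ is a multiple of $h$ and $|v|<h$. Read in blocks of $h$ letters, $u$ is a vertex of $\mathbb T_{2^h}(m)$. The map $uv\mapsto\iota_u(v)$ is then a copy of $\mathbb T_2(mh)$.

A branch of this copy consists of $m$ branches of the small trees and $m-1$ connecting edges. The small branches cost at most $Cmh$ in total. The connecting edges have total length at most
$$8m\ell+2mr=m(8R/m+42r).$$
By concavity and monotonicity of $\rho$, they cost at most $m\rho(8R/m+42r)$. ∎

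**Proposition 10.** There is a constant $C_X$ with the following property. For every $\rho$ of the form (2) with $J=J(\rho,H)<\infty$, there are arbitrarily large $h$ such that $P(h,r,C_XJ)$ holds for some $r$.

*Proof.* **Case 1: $G$ is bounded.** For large $R$, apply Lemma 9 to $P(1,1,0)$ with $m=\lfloor\alpha H(R)/12\rfloor$. Then $m\to\infty$ as $R\to\infty$, and
$$8R/m+42\le t_0:=192\,\alpha^{-1}\sup G+42 .$$
Since $G(n)\ge1/H(1)$, we have $\rho(t_0)\le t_0\sum_n\mu_n\le t_0H(1)J$. This proves the assertion in this case.

**Case 2: $G$ is unbounded.** Take the scale sequence (4) with $Q=8/\alpha$ and with $R_0$ chosen so that $H_0=12/\alpha$. We construct integers $h_k$ such that
$$\frac{\alpha H_k}{24}\le h_k\le\frac{\alpha H_k}{12} \tag{12}$$
and $P(h_k,2R_k,C_k)$ holds, where
$$C_k=\frac{2400}\alpha\sum_{i<k}\frac{\rho(H_iG_{i+1})}{H_i}.$$

Start with $h_0=1$. Given $h_k$, put
$$m=\Big\lfloor\frac{\alpha H_{k+1}}{12h_k}\Big\rfloor\ge1,\qquad h_{k+1}=mh_k .$$
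Then (12) holds for $k+1$. Moreover,
$$6mh_k\le\alpha H_{k+1}/2,\qquad 2H(2R_k)\le4H_k\le\alpha H_{k+1}/2 .$$
So Lemma 9 applies with $r=2R_k$ and $R=R_{k+1}$. The new radius $R_{k+1}+2R_k$ is at most $2R_{k+1}$.

By (12), $R_{k+1}/m=R_{k+1}h_k/h_{k+1}\le2H_kG_{k+1}$. Also $R_k=H_kG_k\le H_kG_{k+1}$. The cost constant therefore increases by at most
$$\frac{\rho(100H_kG_{k+1})}{h_k}\le\frac{2400}\alpha\,\frac{\rho(H_kG_{k+1})}{H_k}.$$
This completes the induction.

It remains to bound $C_k$. By (2),
$$\sum_{k\ge0}\frac{\rho(H_kG_{k+1})}{H_k}=\sum_{n\ge1}\mu_n\sum_{k\ge0}\min\Big(G_{k+1},\frac n{H_k}\Big). \tag{13}$$
If $n<R_0$, the inner sum is at most $2n/H_0\le2G(n)$. If $R_j\le n<R_{j+1}$, we split it into three parts and use (4).

* The terms with $k<j$ total at most $2G_j\le2G(n)$.
* The terms with $k>j$ total at most $2n/H_{j+1}\le2G(n)$.
* The term $k=j$ is at most $QG(n)$. Indeed, either $G_{j+1}=QG_j\le QG(n)$, or $H_{j+1}=QH_j$ and then $n/H_j=Qn/H_{j+1}\le QG(n)$.

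Hence (13) is at most $(Q+4)J$. Since $h_k\to\infty$, the proposition follows with $C_X=2400(Q+4)/\alpha$. ∎

### 6.3. The counterexamples

Assume $J(\rho,H)<\infty$. Fix $p\ne q$ and $0<\gamma<|1/p-1/q|\log2$. Since $J(\rho_L,H)$ is the tail of a convergent series, we can choose $L$ with $C_XJ(\rho_L,H)\le\gamma$.

Apply Proposition 10 to $\rho_L$. The graph $X$ is unbounded, so it contains pairwise disjoint balls of any prescribed sequence of radii. We obtain disjoint copies of $\mathbb T_2(h_i)$, with $h_i\to\infty$, whose branches have $\rho_L$-cost at most $\gamma h_i$.

Give an edge of length $t$ the weight $e^{-\rho_L(t)}$, and let $T$ be the shift of Lemma 7. Then $\|T\|_{\rho_L}\le2$, so $T\in\mathcal A_\rho(X)$ by (3). Lemma 7 gives a real matrix in $\mathcal A_\rho(X)$ that is invertible on $\ell^q$ and not bounded below on $\ell^p$. This proves the last assertion of Theorem 2.

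Taking $p=1$ and $q=2$ shows that items 2, 3 and 4 fail. For this choice, $\operatorname{spr}_1(T)\ge2e^{-\gamma}>\sqrt2$. Hence the spectral radius of $T$ in $\mathcal A_\rho(X)$ also exceeds $\sqrt2$. On the other hand, the columns of $T$ have disjoint supports, so $T^*T$ is diagonal and $\|T^*T\|_\rho\le2$. By Pták's inequality, $\mathcal A_\rho(X)$ is not symmetric. Thus item 5 fails as well. ∎

## 7. Proof of Theorem 4

**Sufficiency.** Suppose that the rows of $A$ are supported in balls of radius $r_0$ and that each column has at most $v$ nonzero entries. Delete the zero rows, which does not affect the assertion. For each remaining $y$, choose a point $\pi(y)$ in the support of row $y$. Extend $\pi$ to $M=X\sqcup Y$ by the identity on $X$, and give $M$ the pseudometric $d(\pi(\cdot),\pi(\cdot))$.

The fibres of $\pi$ have at most $v+1$ points, so the growth function of $M$ satisfies $V_M\le(v+1)V$. The matrix $A$ is supported at distances at most $2r_0$. Hence $\|A\|_\rho<\infty$ for every admissible $\rho$.

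The function
$$H(r)=\sup_{s\ge1}\ \min(1,r/s)\log\big(es\,V_M(s)\big)$$
is a gauge that dominates $\log V_M$, and $H(r)=o(r)$. Choose increasing integers $n_j$ with $n_j/H(n_j)\ge2^j$, and put $\rho(t)=\sum_{j\geq1}2^{-j}\min(t,n_j)$. Then $J(\rho,H)=\infty$, and Theorem 1 applies to a scalar multiple of $A$.

**Necessity.** Suppose that $X$ has degree at most $\Delta$ and that $\log V(r)=o(r)$ fails. By submultiplicativity and Fekete's lemma, there is $a>1$ with $V(n)\ge a^n$ for all integers $n\geq1$.

Let $E\subset X$ be finite. Take a ball of radius $n$ with at least $a^n$ points, and a geodesic spanning tree of it rooted at its centre. Deleting $E$ leaves at most $1+\Delta|E|$ rooted trees, each of depth at most $n$. For large $n$, one of them has at least $a^{n/2}$ vertices. Inductively we obtain pairwise disjoint finite rooted subtrees $F_i$ of $X$, of depth at most $n_i$, with $|F_i|\ge a^{n_i/2}$ and $n_i\to\infty$.

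Put $T_{yx}=1$ if $y$ is a child of $x$ in some $F_i$, and $T_{yx}=0$ otherwise. Then $T$ is banded and $\|T\|_{\infty\to\infty}\le1$. Applying powers of $T$ to the unit vector at the root of $F_i$ gives
$$\sum_{j=0}^{n_i}\|T^j\|_{1\to1}\ge|F_i|\ge a^{n_i/2}.$$
Therefore $z:=\operatorname{spr}_1(T)\ge\sqrt a>1$. By interpolation, $\operatorname{spr}_p(T)\le z^{1/p}<z$ for $p>1$, so $zI-T$ is invertible on these $\ell^p$. The rotation argument in Lemma 7 gives $\lambda_1(zI-T)=0$. ∎
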